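\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{coro}[te]{Corollary}
\newtheorem{lem}[te]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol 0}}
\newcommand{\bgam}{{\boldsymbol\gamma}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sumb}{\sideset{}{^*}\sum_{b\bmod q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Random forms in thin sets]{A short proof of the Hasse principle for random forms in thin sets}
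\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E76, 11P55, 14G12}
\keywords{Homogeneous polynomials, Hasse principle, additive energy}

\begin{abstract}
Let $f_{\ba}$ be the form of degree $d$ in $n$ variables with coefficient vector $\ba\in\Z^N$, and let $P$ be a non-singular integral form in $N$ variables of degree $k$, where $2\le k\le d$. Flores Galiote and Yeon showed that $f_{\ba}=0$ satisfies the Hasse principle for almost all integer zeros $\ba$ of $P$ when $n>24d$ and $d\ge17$. We give a short proof of this theorem and of the variance estimate behind it. Birch's theorem bounds the additive energy of the zeros of $P$, and this yields a single pointwise estimate that handles the minor arcs, the singular series and the singular integral together. The proof works for $n\ge16d+9$ and $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

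Our subject is the solubility of a form whose coefficients are chosen at random from a hypersurface. We first fix the notation. Put $N=\binom{n+d-1}{d}$, and let $\nu_{d,n}(\bx)$ be the vector of the $N$ monomials of degree $d$ in $x_1,\dots,x_n$. Write $f_{\ba}(\bx)=\langle\ba,\nu_{d,n}(\bx)\rangle$. Browning, Le Boudec and Sawin \cite{BLS} established the Hasse principle for $f_{\ba}(\bx)=0$ for almost all $\ba\in\Z^N$, ordered by height, when $d\ge4$ and $n\ge d+1$. By earlier work of Poonen and Voloch \cite{PV}, a positive proportion of these equations are everywhere locally soluble.

Now let $P$ be a non-singular integral form of degree $k\ge2$ in $N$ variables, and consider the thin set
\[
\fA(A;P)=\{\ba\in\Z^N:\ P(\ba)=0,\ \|\ba\|_\infty\le A\}.
\]
Lee, Lee and Yeon \cite{LLY} found the density of everywhere locally soluble equations in this family. For $k\le d$, Yeon \cite{Y} proved that almost all its members satisfy the Hasse principle when $n\ge32d+17$ and $d\ge14$. Flores Galiote and Yeon \cite{FY} reached $n>24d$ for $d\ge17$. Their proof treats two frequencies at once, and so requires a count of the solutions to a pair of equations by the geometry of numbers \cite[Lemma 3.1]{FY}. It also uses mean values of Br\"udern and Dietmann (see \cite{BD}), and separate estimates from \cite{Y} for small moduli, for the singular series and for the singular integral.

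The aim of this paper is to replace all of these by one estimate, Lemma \ref{pointwise}. By Minkowski's inequality it is enough to consider one frequency at a time. At a fixed frequency, all that we need to know about $\fA(A;P)$ is its additive energy, and this is bounded by a direct appeal to Birch's theorem \cite{B}. What then remains is a sum in one variable. The two applications of the Cauchy--Schwarz inequality in Lemma \ref{transfer}, and the reduction to the coefficients of $x_1^d,\dots,x_n^d$, are adapted from Yeon \cite{Y} (see \cite[Lemma 2.4 and \S4]{FY}). We use no result of \cite{FY} or \cite{Y}.

To state the theorems we need the following definitions from \cite{FY}, which are modelled on those of \cite{BLS}. For $X\ge3$, put
\[
\mathcal I_{\ba}(X)=\#\{\bx\in[1,X]^n\cap\Z^n:\ f_{\ba}(\bx)=0\},
\]
and let
\[
w=\log X,\qquad W=\prod_{p\le w}p^{\lfloor\log w/\log p\rfloor},\qquad \zeta=w^{-4-1/(8d)}.
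\]
For $L\in\N$, write
\[
\sigma(\ba;L)=L^{1-n}\#\{\bg\bmod L:\ f_{\ba}(\bg)\equiv0\pmod L\}.
\]
With $\Lambda(\xi)=\zeta^{-1}\max\{0,1-|\xi|/\zeta\}$, the truncated local factors are
\[
\mathfrak S^*_{\ba}=\sigma(\ba;W),\qquad
\mathfrak J^*_{\ba}=A^{-1}X^{n-d}\int_{[0,1]^n}\Lambda(A^{-1}f_{\ba}(\bgam))\,d\bgam .
\]

\begin{te}\label{variance}
Let $d\ge3$ and $n\ge16d+9$. Let $P$ be a non-singular integral form of degree $k\ge2$ in $N$ variables, where $N>20(k-1)2^{k-1}$. If
\[
X^{d+1}\le A\le X^{(n-1)/8-d},
\]
then
\[
\sum_{\ba\in\fA(A;P)}\bigl|\mathcal I_{\ba}(X)-\mathfrak S^*_{\ba}\mathfrak J^*_{\ba}\bigr|^2\ll A^{N-k-2}X^{2n-2d}(\log A)^{-2/d}.
\]
\end{te}

This contains the main estimate \cite[Theorem 1.2]{FY}. The hypotheses there are $d\ge4$, $s=\lfloor(n-1)/8\rfloor\ge3d$, $X^{2d}\le A\le X^{s-d}$ and $N\ge200k(k-1)2^{k-1}$, and the saving is an unspecified power of $\log A$. (The bound is printed there with $A^{N-4}$ and proved with $A^{N-k-2}$.)

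Let $\mathcal R_{\ba}(X)$ denote the number of integer zeros of $f_{\ba}$ with $1\le|x_i|\le X$ for all $i$.

\begin{te}\label{lower}
Assume the hypotheses of Theorem \ref{variance}, and let $\Psi(A)$ be any positive function tending to $0$ as $A\to\infty$. Then the number of $\ba\in\fA(A;P)$ for which $f_{\ba}(\bx)=0$ is everywhere locally soluble and
\[
\mathcal R_{\ba}(X)<\Psi(A)A^{-1}X^{n-d}
\]
is $o(A^{N-k})$.
\end{te}

The corresponding statement \cite[Theorem 1.4]{FY} has $\Psi(A)=(\log A)^{-1/5}$, and $\mathcal I_{\ba}(X)$ in place of $\mathcal R_{\ba}(X)$. We count in all orthants because a form with positive coefficients may be everywhere locally soluble, but has no zero in $[1,X]^n$. We do not reprove the quantitative estimate for the local factors that \cite[Theorem 1.3]{FY} takes from \cite{Y}, since a compactness argument is enough for Theorem \ref{lower}.

\begin{coro}\label{hasse}
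Let $d\ge3$, $n\ge16d+9$ and $2\le k\le d$. Then the condition on $N$ in Theorems \ref{variance} and \ref{lower} holds, and the proportion of $\ba\in\fA(A;P)$ for which $f_{\ba}(\bx)=0$ satisfies the Hasse principle tends to $1$ as $A\to\infty$.
\end{coro}

\begin{proof}
We have $N\ge(n/d)^d>16^d>20(d-1)2^{d-1}$. If $P$ has no non-trivial integer zero, then $\fA(A;P)=\{\bz\}$ and there is nothing to prove. Otherwise $\#\fA(A;P)\gg A^{N-k}$ by Lemma \ref{equi} below, and we apply Theorem \ref{lower} with $X=A^{1/(d+1)}$.
\end{proof}

As in \cite{FY}, it follows that the proportion of these equations with a non-trivial rational solution has the same limit as the locally soluble proportion studied in \cite{LLY}.

\subsection{Notation}

From now on $n$, $d$, $k$ and $P$ are as in Theorem \ref{variance}, and $\fA=\fA(A;P)$. Implicit constants may depend on $n$, $d$, $P$ and an arbitrarily small $\epsilon>0$. We write $e(z)=e^{2\pi iz}$, and $\|\theta\|$ for the distance from $\theta$ to $\Z$. A star restricts a sum to reduced residues. For a quantity $F_{\ba}$ depending on $\ba$, we use the norm
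\[
\|F_{\ba}\|_P=\Bigl(A^{k-N}\sum_{\ba\in\fA}|F_{\ba}|^2\Bigr)^{1/2}.
\]

\section{Auxiliary lemmas}

This section contains two forms of Birch's theorem and an elementary fact about congruences.

\begin{lem}\label{birch}
Let $F_1,\dots,F_R$ be integral forms of degree $k\ge2$ in $M$ variables. Let $B$ be the dimension of the set of points of $\C^M$ at which $\nabla F_1,\dots,\nabla F_R$ are linearly dependent. If $M-B>R(R+1)(k-1)2^{k-1}$, then the forms have $O(A^{M-Rk})$ common integer zeros in $[-A,A]^M$.
\end{lem}

\begin{proof}
This follows from the asymptotic formula of Birch \cite{B}; see also \cite[Theorem 1.2]{BHB}.
\end{proof}

The case $R=1$ gives $\#\fA\ll A^{N-k}$, so that $\|1\|_P\ll1$.

The next lemma is not needed for Theorem \ref{variance}. For each place $v$ of $\Q$, let $\mu_v$ be the Gelfand--Leray measure on $\{\bu\in\Q_v^N\setminus\{\bz\}:P(\bu)=0\}$. Where $\partial_iP\ne0$, it is given by $|\partial_iP(\bu)|_v^{-1}\prod_{j\ne i}du_j$. We regard $\mu_v$ as a measure on $\Q_v^N$.

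\begin{lem}\label{equi}
Fix a box $\mathcal B\subseteq[-1,1]^N$, a modulus $L\in\N$ and $\bt\in\Z^N$. As $A\to\infty$,
\[
A^{k-N}\#\{\ba\in\fA\cap A\mathcal B:\ \ba\equiv\bt\!\!\pmod L\}\longrightarrow\mu_\infty(\mathcal B)\prod_p\mu_p(\bt+L\Z_p^N).
\]
The factors are finite and the product converges absolutely. If $P$ has a non-trivial integer zero, the limit is positive for $\mathcal B=[-1,1]^N$ and $L=1$.
\end{lem}

\begin{proof}
This is Birch's formula for a non-singular form in $N>(k-1)2^k$ variables, with a congruence condition, and with the local densities written as measures. See \cite[Theorem 1.7]{BHB} and \cite[Lemma 2.1]{LLY}.
\end{proof}

The last lemma is classical; compare \cite{BR}.

\begin{lem}\label{roots}
Let $q\in\N$ and $y\in\Z$. The integers $x$ with $x^d\equiv y^d\pmod q$ lie in $O(q^\epsilon)$ residue classes to a modulus $q^*\ge q^{1/d}$.
\end{lem}

\begin{proof}
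Let $p^h\,\|\,q$, and factorise $x^d-y^d=\prod_{\xi^d=1}(x-\xi y)$ over $\overline\Q_p$. If $p^h$ divides the product, then $v_p(x-\xi y)\ge h/d$ for some $\xi$. Two integers $x$ belonging to the same $\xi$ are congruent modulo $p^{\lceil h/d\rceil}$. Hence $x$ lies in at most $d^{\omega(q)}\ll q^\epsilon$ classes modulo $q^*=\prod_{p^h\|q}p^{\lceil h/d\rceil}$.
\end{proof}

\section{An additive counting problem}

Here we bound the additive energy
\[
E=\#\{(\ba_1,\ba_2,\ba_3,\ba_4)\in\fA^4:\ \ba_1+\ba_2=\ba_3+\ba_4\}.
\]
Theorems of Birch type are used in a similar way to bound even moments in restriction theory; see \cite[\S3]{CHP}.

\begin{lem}\label{energy}
We have $E\ll A^{3N-4k}$.
\end{lem}

\begin{proof}
Put $\ba_4=\ba_1+\ba_2-\ba_3$, and regard $P(\ba_1),\dots,P(\ba_4)$ as four forms in $3N$ variables. Since $N>20(k-1)2^{k-1}$, Lemma \ref{birch} gives the result once we show that $B\le2N$.

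If the four gradients are linearly dependent, there are $c_1,\dots,c_4$, not all zero, with
\[
c_1\nabla P(\ba_1)=c_2\nabla P(\ba_2)=c_3\nabla P(\ba_3)=c_4\nabla P(\ba_4).
\]
Suppose that the common value is zero. Then some $\ba_j$ is zero, because $P$ is non-singular. Such points form four subspaces of dimension $2N$.

Otherwise $\bt=\nabla P(\ba_1)$ is non-zero, and $\ba_2,\ba_3$ lie on the cone $\{\bu:\nabla P(\bu)\in\C\bt\}$. If $t_i\ne0$, this cone meets the hypersurface $\partial_iP=0$ only at the origin, so it has dimension at most $1$. These points therefore form a set of dimension at most $N+2\le2N$.
\end{proof}

\section{Bounds for all moduli}

We now estimate, in mean square over $\fA$, the normalised exponential sum
\[
T_{\ba}(\alpha;Y)=Y^{-n}\sum_{\bx\in[1,Y]^n\cap\Z^n}e(\alpha f_{\ba}(\bx)).
\]
In this section $A\ge1$ and $Y\ge1$ are unrelated, and the implicit constants depend on neither.

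\begin{lem}\label{transfer}
For every $\alpha\in\R$ we have $\|T_{\ba}(\alpha;Y)\|_P\ll\Phi^{n/8}$, where
\[
\Phi=Y^{-2}\sum_{1\le x,y\le Y}\min\Bigl\{1,\frac1{A\|\alpha(x^d-y^d)\|}\Bigr\}.
\]
\end{lem}

\begin{proof}
Write $T_{\ba}=T_{\ba}(\alpha;Y)$ and $S=\sum_{\ba\in\fA}|T_{\ba}|^2$. Expand the square, and apply the Cauchy--Schwarz inequality to the sum over $\bx$ and $\by$. As $f_{\ba}$ is linear in $\ba$, we obtain
\[
S^2\le Y^{-2n}\sum_{\bx,\by}\Bigl|\sum_{\ba\in\fA}e\bigl(\alpha(f_{\ba}(\bx)-f_{\ba}(\by))\bigr)\Bigr|^2
=\sum_{\ba,\ba'\in\fA}|T_{\ba-\ba'}|^2.
\]
Let $r(\bh)$ count the pairs with $\ba-\ba'=\bh$, so that $\sum_{\bh}r(\bh)^2=E$. Since $|T_{\bh}|\le1$, a second application of the Cauchy--Schwarz inequality gives
\[
S^4\le E\sum_{\|\bh\|_\infty\le2A}|T_{\bh}|^4\le E\sum_{\|\bh\|_\infty\le2A}|T_{\bh}|^2 .
\]
When the last square is expanded, the sum over $\bh$ becomes a product of $N$ geometric sums, one for each monomial. For the monomials $x_i^d$ we use
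\[
\sum_{|h|\le2A}e(h\theta)\ll A\min\{1,(A\|\theta\|)^{-1}\},
\]
and for the others we use the trivial bound $O(A)$. The sum over $\bx$ and $\by$ then factorises, and Lemma \ref{energy} yields $S^4\ll EA^N\Phi^n\ll A^{4N-4k}\Phi^n$.
\end{proof}

For $(b,q)=1$ and $\lambda\in\R$, define
\[
U_{\ba}(q,b,\lambda)=q^{-n}\sum_{\bg\bmod q}e\Bigl(\frac bqf_{\ba}(\bg)\Bigr)\int_{[0,1]^n}e\bigl(\lambda A^{-1}f_{\ba}(\bgam)\bigr)\,d\bgam .
\]
If $\|\ba\|_\infty\le A$, the integrand has gradient $O(|\lambda|)$. On sorting $\bx$ into residue classes modulo $q$ and comparing Riemann sums with the integral, we obtain the usual approximation
\begin{equation}\label{approx}
T_{\ba}\Bigl(\frac bq+\frac\lambda{AY^d};Y\Bigr)=U_{\ba}(q,b,\lambda)+O\Bigl(\frac{q(1+|\lambda|)}Y\Bigr)\qquad(Y\ge q).
\end{equation}
Put
\[
G(q,\lambda)=\bigl(q(1+|\lambda|)\bigr)^{-2-1/d}.
\]

\begin{lem}\label{pointwise}
Let $(b,q)=1$ and $|\lambda|\le A/(2q)$, and put $\alpha=b/q+\lambda A^{-1}Y^{-d}$. Then
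\begin{align}
\|T_{\ba}(\alpha;Y)\|_P&\ll G(q,\lambda)+(q/A+q^\epsilon/Y)^{n/8},\label{Tbound}\\
\|U_{\ba}(q,b,\lambda)\|_P&\ll G(q,\lambda)+(q/A)^{n/8}.\label{Ubound}
\end{align}
\end{lem}

\begin{proof}
We estimate $\Phi$. Fix $y$ and write $m=x^d-y^d$. Then
\[
|x-y|^d\le|m|\le Y^d,\qquad\text{and so}\qquad|\lambda m|A^{-1}Y^{-d}\le1/(2q).
\]
If $q\nmid m$, it follows that $\|\alpha m\|\ge1/(2q)$, and the summand in $\Phi$ is at most $2q/A$. If $q\mid m$, then $\|\alpha m\|=|\lambda m|A^{-1}Y^{-d}$, and the summand is at most
\[
\min\Bigl\{1,\frac{Y^d}{|\lambda||x-y|^d}\Bigr\}\le2\min\Bigl\{1,\frac{H^d}{|x-y|^d}\Bigr\},\qquad H=\frac Y{(1+|\lambda|)^{1/d}}.
\]
As a function of a real variable $x$, the right side is bounded and unimodal, with integral $O(H)$. Its sum over a residue class modulo $q^*$ is therefore $O(1+H/q^*)$. By Lemma \ref{roots},
\[
\Phi\ll q/A+q^\epsilon/Y+q^\epsilon\bigl(q(1+|\lambda|)\bigr)^{-1/d}.
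\]
Since $n/(8d)>2+1/d$, Lemma \ref{transfer} gives \eqref{Tbound}.

Following a device of Birch \cite[\S5]{B}, we now let $Y\to\infty$ with $A$, $q$, $b$ and $\lambda$ fixed. By \eqref{approx}, the bound \eqref{Tbound} becomes \eqref{Ubound}.
\end{proof}

\section{Proof of Theorem \ref{variance}}

We compare both $\mathcal I_{\ba}(X)$ and $\mathfrak S^*_{\ba}\mathfrak J^*_{\ba}$ with
\[
M_{\ba}=\sum_{q\le w}\ \sumb\int_{-w}^wU_{\ba}(q,b,\lambda)\,d\lambda .
\]
We may suppose that $X$ is large. From the definition of $G$, for any $z\ge1$,
\begin{equation}\label{tail}
\sum_{q\ge1}q\int_\R G(q,\lambda)\,d\lambda\ll1,\qquad
\sum_{q\ge1}q\int_{\max\{q,|\lambda|\}>z}G(q,\lambda)\,d\lambda\ll z^{-1/d}.
\end{equation}
Also $\log W\sim w$ by the prime number theorem. Hence $W\le X^{3/2}$, and since $A\ge X^4$ we have
\begin{equation}\label{Wsize}
W^2/A\le X^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{variance}]
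By orthogonality,
\[
AX^{d-n}\mathcal I_{\ba}(X)=AX^d\int_{\R/\Z}T_{\ba}(\alpha;X)\,d\alpha .
\]
Let the major arcs consist of the points $\alpha=b/q+\lambda A^{-1}X^{-d}$ with $(b,q)=1$, $q\le w$ and $|\lambda|\le w$. These arcs are disjoint, and by \eqref{approx} they contribute $M_{\ba}+O(w^5/X)$.

By Dirichlet's theorem, every other $\alpha$ has the same shape with
\[
q\le2X^d,\qquad|\lambda|\le A/(2q),\qquad\max\{q,|\lambda|\}>w .
\]
Here $q/A\le2/X$, so \eqref{Tbound} gives $\|T_{\ba}(\alpha;X)\|_P\ll G(q,\lambda)+X^{\epsilon-n/8}$. We integrate this bound, using Minkowski's inequality and \eqref{tail}. As $AX^d\le X^{(n-1)/8}$, the result is
\begin{equation}\label{first}
\|AX^{d-n}\mathcal I_{\ba}(X)-M_{\ba}\|_P\ll w^5X^{-1}+w^{-1/d}+AX^{d+\epsilon-n/8}\ll w^{-1/d}.
\end{equation}

We turn to the local factors. Orthogonality and the Fourier transform of the Fej\'er kernel give
\begin{equation}\label{sigma}
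\sigma(\ba;L)=\sum_{q\mid L}\ \sumb U_{\ba}(q,b,0)
\end{equation}
and
\[
\Lambda(\xi)=\int_\R\phi(\lambda)e(\lambda\xi)\,d\lambda,\qquad\text{where }\ \phi(\lambda)=\Bigl(\frac{\sin\pi\zeta\lambda}{\pi\zeta\lambda}\Bigr)^2 .
\]
Every $q\le w$ divides $W$. Therefore
\[
AX^{d-n}\mathfrak S^*_{\ba}\mathfrak J^*_{\ba}-M_{\ba}=\sum_{q\mid W}\ \sumb\int_\R U_{\ba}(q,b,\lambda)\phi_q(\lambda)\,d\lambda ,
\]
where
\[
\phi_q(\lambda)=\begin{cases}\phi(\lambda)-1\ll(\zeta w)^2&\text{if }\max\{q,|\lambda|\}\le w,\\
\phi(\lambda)\le\min\{1,(\zeta\lambda)^{-2}\}&\text{otherwise.}\end{cases}
\]
There are $W$ pairs $(q,b)$ in this sum. When $|\lambda|\le A/(2W)$, we have $\|U_{\ba}\|_P\ll G(q,\lambda)+W/A$ by \eqref{Ubound}. The first term contributes $O((\zeta w)^2+w^{-1/d})$ by \eqref{tail}, and the second contributes $O(\zeta^{-1}W^2/A)$. When $|\lambda|>A/(2W)$, the trivial bound $\|U_{\ba}\|_P\ll1$ gives a contribution $O(\zeta^{-2}W^2/A)$. By \eqref{Wsize} and the choice of $\zeta$,
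\begin{equation}\label{second}
\|AX^{d-n}\mathfrak S^*_{\ba}\mathfrak J^*_{\ba}-M_{\ba}\|_P\ll w^{-1/d}.
\end{equation}
Since $w\gg\log A$, the theorem follows from \eqref{first} and \eqref{second}.
\end{proof}

\section{Proof of Theorem \ref{lower}}

It remains to show that the local factors are rarely small when $f_{\ba}$ is everywhere locally soluble. We treat the large primes by \eqref{Ubound}, and the remaining places by compactness, in the spirit of \cite{PV}. Put
\[
\tau(\bu)=\int_{[-1,1]^n}\Lambda(f_{\bu}(\bgam))\,d\bgam .
\]

\begin{lem}\label{local}
For each $\eta>0$ there is a $c>0$ with the following property. If $A$ is large, then $\sigma(\ba;W)\tau(\ba/A)\ge c$ for all but $2\eta A^{N-k}$ of the $\ba\in\fA$ for which $f_{\ba}(\bx)=0$ is everywhere locally soluble.
\end{lem}

\begin{proof}
Let $W_1$ be the largest divisor of $W$ with no prime factor $p\le z$. By \eqref{sigma}, \eqref{Ubound} and \eqref{Wsize},
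\[
\|\sigma(\ba;W_1)-1\|_P\ll\sum_{q>z}qG(q,0)+W^2/A\ll z^{-1/d}+X^{-1}.
\]
We fix $z$ so large in terms of $\eta$ that, for large $A$, we have $\sigma(\ba;W_1)\ge1/2$ for all but $\eta A^{N-k}$ of the $\ba\in\fA$.

Let $\Delta(\bu)$ be the discriminant of $f_{\bu}$. It vanishes precisely when $f_{\bu}$ is singular, and it is irreducible of degree $n(d-1)^{n-1}$; see \cite[Chapter 13, \S1]{GKZ}. Since $2^k<N\le2^{n+d-1}$, we have $k<n+d-1\le\deg\Delta$. Thus $P$ and $\Delta$ are coprime. The variety $P=\Delta=0$ then has dimension $N-2$, so it is a null set for every $\mu_v$.

Divide $[-1,1]^N$ into small closed dyadic cubes. For each $p\le z$, divide $\Z_p^N$ into residue classes modulo a high power of $p$. Discard the pieces on which $\Delta$ has a zero, and let $K_\infty$ and $K_p$ be the compact unions of the others. The total measure of the discarded pieces tends to $0$ as the subdivisions are refined. By Lemma \ref{equi}, we can therefore fix the subdivisions so that, for large $A$, all but $\eta A^{N-k}$ of the $\ba\in\fA$ satisfy
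\[
\ba/A\in K_\infty\qquad\text{and}\qquad\ba\in K_p\quad(p\le z).
\]

Let $K_v'$ be the set of $\bu\in K_v$ for which $f_{\bu}$ has a non-trivial zero over $\Q_v$. This set is compact, because $\mathbb P^{n-1}(\Q_v)$ is. Take $\bu\in K'_v$ and such a zero $\bx$. As $\Delta(\bu)\ne0$, we may assume that $\partial_1f_{\bu}(\bx)\ne0$. We claim that the local factor at $v$ is bounded below near $\bu$, independently of $X$.

If $v=p$, scale so that $\bx\in\Z_p^n$, and let $j=v_p(\partial_1f_{\bu}(\bx))$. Suppose that $\bu'\equiv\bu$ and $g_i\equiv x_i$ $(2\le i\le n)$ modulo $p^{2j+1}$. Hensel's lemma supplies $g_1\in\Z_p$ with $f_{\bu'}(\bg)=0$. Hence $\sigma(\bu';p^h)\ge p^{-(2j+1)(n-1)}$ for every $h\ge0$.

If $v=\infty$, scale so that $\bx\in(-1/2,1/2)^n$. Then $f_{\bu}$ changes sign at $\bx$ in the first coordinate direction. So for all $\bu'$ near $\bu$, and all $(\gamma_2,\dots,\gamma_n)$ in a fixed small box, $f_{\bu'}(\bgam)$ vanishes for some $\gamma_1\in(-3/4,3/4)$. Since $\partial_1f_{\bu'}\ll1$, we have $|f_{\bu'}(\bgam)|\le\zeta/2$ for $\gamma_1$ in an interval of length $\gg\zeta$. Hence $\tau(\bu')\gg_{\bu}1$, and the claim is proved.

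By compactness, these lower bounds hold uniformly on each of the finitely many sets $K'_v$. The lemma follows, because $\sigma(\ba;L)$ is multiplicative in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Changing the signs of some of the $x_i$ changes the signs of some coordinates of $\ba$. This preserves $\|\ba\|_\infty$ and $\sigma(\ba;W)$, and replaces $P$ by another non-singular form of degree $k$. We apply Theorem \ref{variance} to each of the $2^n$ choices of signs and add the results, obtaining
\[
\bigl\|AX^{d-n}\mathcal R_{\ba}(X)-\sigma(\ba;W)\tau(\ba/A)\bigr\|_P\ll(\log A)^{-1/d}.
\]
Fix $\eta>0$, and take $c$ from Lemma \ref{local}. The expression inside the norm exceeds $c/2$ in absolute value for only $o(A^{N-k})$ vectors $\ba\in\fA$. Hence $\mathcal R_{\ba}(X)\ge\frac c2A^{-1}X^{n-d}$ for all but $(2\eta+o(1))A^{N-k}$ of the everywhere locally soluble members of $\fA$. Since $\Psi(A)<c/2$ for large $A$, and $\eta$ is arbitrary, the theorem follows.
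\end{proof}

\end{document}
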